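\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N}
\newcommand\bz{\mathbf z}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Res{Res}

\begin{document}

\title[Gaps between solutions of the Erd\H{o}s--Moser equation]
{A triply exponential lower bound for the $n$-th solution of the Erd\H{o}s--Moser equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $m_1<m_2<\dotsb$ be the integers $m$, if there are any, for which
$1^k+\dots+(m-1)^k=m^k$ holds with an integer $k\ge2$. Using the continued
fraction of $\log2$, Gallot, Moree and Zudilin proved that $m_n>10^{10^9}$ and
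that $m_n$ grows at least exponentially with~$n$. We show that
$m_n>10^{1.165^n\cdot10^9}$ for all~$n$, and that $m_n>\exp\exp\exp(2n/7)$ for
all large~$n$. Their bound $O(\log X)$ for the number of solutions up to $X$
thereby becomes $O(\log\log\log X)$. The main step is an effective gap
principle: two solutions $m<M$ always satisfy
$\log M\gg(\log m)^{4/3}/\log\log m$. Whether the number of solutions is finite
remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This paper is concerned with the solutions in positive integers of
\begin{equation}
\label{EME}
1^k+2^k+\dots+(m-1)^k=m^k.
\end{equation}
The only one known is $1+2=3$, and Erd\H{o}s conjectured that there is none with
$k\ge2$. Since $m$ determines~$k$, we can list the solutions with $k\ge2$ by
their values $m_1<m_2<\dotsb$ of~$m$. The list should be empty, but it is not
even known to be finite. A statement about $m_n$ is meant to apply whenever
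$m_n$ exists.

In 1953 Moser~\cite{Moser} obtained $m_1>10^{10^6}$ from congruences, and Butske,
Jaje and Mayernik~\cite{BJM} took his method as far as $m_1>10^{9.3\cdot10^6}$.
Gallot, Moree and Zudilin~\cite{GMZ}, developing an idea of Best and
te~Riele~\cite{Best}, showed that a solution with $N\mid k$ makes $k/(N(2m-3))$ a
convergent of $(\log2)/(2N)$ of a special kind. A search for the first such
convergent gave
\begin{equation}
\label{GMZbound}
m_1>2.7139\cdot10^{\,1\,667\,658\,416}.
\end{equation}
Mehdi-Nezhad and Rahimi~\cite{MR2} have recently gained a factor of about
$2.3\cdot10^9$ here, and a longer computation by Gahan is reported to give
$m_1>10^{10^{10}}$ (see~\cite{MW}). A bound of this type ends where the
computation ends. Beyond that point, the best result we know of is
\cite[Corollary~2]{GMZ}: there are $O(\log X)$ solutions with $m\le X$, that is,
$m_n$ grows at least exponentially. Our aim is to replace this single
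exponential by a triple one.

It costs nothing to treat the more general equation
\begin{equation}
\label{EMEt}
1^k+2^k+\dots+(m-1)^k=tm^k,
\end{equation}
where $t$ is a fixed positive rational number. We put $c=\log(1+1/t)$, so that
$c=\log2$ for~\eqref{EME}. Unless indicated otherwise, implied constants and the
constants $C,C_0,C_1,\dots$ are positive, effectively computable, and depend
only on~$t$. The value of $C$ may change from one occurrence to the next.

The expansion of $k/m$ in powers of $1/m$ was found in
\cite[Sections~2 and~5.2]{GMZ}, and explicit error terms for its first few orders
are given in \cite{GMZ,MR1} for $t=1$. We need the expansion solved for~$c$,
uniformly in the order, together with arithmetic information on its coefficients.

\begin{Thm}
\label{th:As}
There are polynomials $g_1,g_2,\ldots\in\Q[\lambda]$ with $\deg g_n\le n$ and a
constant $C_0$ such that, with
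$$
G_T(x,\lambda)=\lambda+\sum_{1\le n<T}g_n(\lambda)x^n\qquad(T=2,3,\dots),
$$
the following statements hold.
\begin{enumerate}
\item[(a)] Every solution of \eqref{EMEt} with $m\ge T^{C_0}$ satisfies
$|c-G_T(1/m,k/m)|\le T^{C_0T}m^{-T}$.
\item[(b)] The coefficients of $G_T$ are at most $T^{C_0T}$ in absolute value and
have a common denominator $d_T\le T^{C_0T}$.
\item[(c)] If the prime $\ell$ does not divide the denominator of~$t$, then
$g_1,\dots,g_{\ell-2}$ and $g_{\ell-1}-\lambda/\ell$ have $\ell$-integral
coefficients.
\end{enumerate}
\end{Thm}

Two different solutions give two expansions of the same number~$c$. Our main
result says that this can happen only if the solutions are very far apart.

\begin{Thm}
\label{main}
There is an effectively computable $\kappa=\kappa(t)>0$ such that any two
solutions $(m,k)$ and $(M,K)$ of \eqref{EMEt} with $3\le m<M$ satisfy
$$
\log M\ge\kappa\,\frac{(\log m)^{4/3}}{\log\log m}.
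$$
\end{Thm}

\begin{cor}
\label{cor:1}
For $X$ larger than an effectively computable constant, \eqref{EMEt} has at most
$\frac72\log\log\log X$ solutions with $m\le X$. For $n$ larger than an
effectively computable constant,
$$
m_n>\exp\exp\exp(2n/7).
$$
\end{cor}

In particular, very few of the convergents examined in \cite[Theorem~2]{GMZ} can
belong to a solution.

\begin{cor}
\label{cor:2}
Let $N\ge1$ be an integer. Among the first $J$ convergents of $(\log2)/(2N)$, at
most $\frac72\log J+O_N(1)$ are of the form $k/(N(2m-3))$ with $(m,k)$ a solution
of \eqref{EME}, $k\ge2$ and $N\mid k$.
\end{cor}

The proof of Theorem~\ref{main} runs as follows. The solutions lie close to a
transcendental curve which has an expansion at infinity, so one would like to
apply Runge's method~\cite{Runge}. The obstacle is that the coefficients of this
expansion involve the transcendental number~$c$. We remove $c$ by substituting
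for it the series provided by the smaller solution. (Letting one solution control
the others is familiar from the work of Thue and Siegel.) Runge's method then
shows that $M$ and $K$ are values of algebraic functions of $(m,k)$ of small
degree and height. If $M$ is not too large, a transcendence measure for $c$ turns
the numerical agreement of the two expansions into an agreement of formal series
to high order. This is ruled out by the prime $\ell$ in the denominator of
$g_{\ell-1}$, because by Eisenstein's theorem few primes occur in the
denominators of an algebraic series.

The constant $\kappa$ is too small to be of numerical interest. A simpler
argument gives a weaker gap, but one which is completely explicit.

\begin{Thm}
\label{explicit}
For all $n\ge1$ we have $m_{n+3}>m_n\sqrt{m_{n+1}}$ and
$$
m_n>10^{\,1.165^n\cdot10^9}.
$$
\end{Thm}

Thus at most $45$ solutions with $k\ge2$ lie below $10^{10^{12}}$, and fewer than
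$6000$ lie below $10^{10^{400}}$. These are the heuristic estimates given in
\cite{GMZ} for the practical and the theoretical reach of the continued fraction
computation.

We stress that our results neither prove the conjecture nor show that the number
of solutions is finite, and that they do not raise the known bound for $m_1$
itself. Sections~\ref{s2}, \ref{s3} and~\ref{s4} contain the proofs of
Theorems~\ref{th:As}, \ref{main} and~\ref{explicit}. In Section~\ref{s5} we
explain what would be needed to go further.

\section{Asymptotic expansion of $c$ in terms of $m$ and $k$}
\label{s2}

As in \cite{GMZ}, we compare $(1-j/m)^k$ with $e^{-jk/m}$. Define
$e_n\in\Q[J,\lambda]$ by
$$
E(J,x,\lambda)=\exp\biggl(-\lambda\sum_{i\ge1}\frac{J^{i+1}x^i}{i+1}\biggr)
=\sum_{n\ge0}e_n(J,\lambda)x^n.
$$
Then $(1-j/m)^ke^{jk/m}=E(j,1/m,k/m)$ for $1\le j<m$.

\begin{Lem}
\label{lem:E}
Let $j$ and $T$ be positive integers. For complex $\lambda$ with
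$|\lambda|\le c+1$ we have $|e_n(j,\lambda)|\le e^{c+1}(2j^2)^n$. If $m,k>0$ and
$k/m\le c+1$, then
$$
\biggl|\max\Bigl(1-\frac jm,0\Bigr)^ke^{jk/m}-\sum_{n<T}\frac{e_n(j,k/m)}{m^n}\biggr|
\le3e^{c+1}\biggl(\frac{4j^2}m\biggr)^T.
$$
\end{Lem}

\begin{proof}
For $|x|\le1/(2j^2)$ we have $|j^{i+1}x^i|\le2^{-i}$, hence
$|E(j,x,\lambda)|\le e^{c+1}$. Cauchy's inequality gives the first assertion.
Consequently $|e_n(j,k/m)|m^{-n}\le e^{c+1}2^{-n}(4j^2/m)^n$. If $4j^2\le m$, we
sum this over $n\ge T$. If $4j^2>m$, we sum it over $n<T$ and note that
$0\le\max(1-j/m,0)^ke^{jk/m}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:As}}]
For $|w|<c$ put
$$
h_n(w,\lambda)=\sum_{j\ge1}e_n(j,\lambda)e^{-(c+w)j}.
$$
In particular $h_0=h_0(w)=1/(e^{c+w}-1)$, with $h_0(0)=t$ and $h_0'(0)=-t(t+1)$.
We first solve $\sum_nh_n(w,\lambda)x^n=t$ for $w$ as a formal power series.

For a polynomial $Q(J)$ without constant term write
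$$
\langle Q\rangle=\frac1{t(t+1)}\sum_{j\ge1}Q(j)e^{-cj}.
$$
Since $e^{-c}=t/(t+1)$, we have $\langle\binom Ji\rangle=t^{i-1}$ for $i\ge1$.
Let $t_0$ be the denominator of~$t$. Expanding the integer-valued polynomials
$J^d$ and $(J^\ell-J)/\ell$, with $\ell$ prime, in binomial coefficients, we find
\begin{equation}
\label{mom}
\langle J\rangle=1,\qquad t_0^{d-1}\langle J^d\rangle\in\Z,\qquad
\langle J^\ell\rangle\in1+\ell\,\Z[t].
\end{equation}
After division by $t(t+1)$ the formal equation reads
$\langle e^{-wJ}E-1\rangle=0$, that is,
$$
w=\sum_{a+2n\ge2}\psi_{a,n}(\lambda)w^ax^n,\qquad
\psi_{a,n}=\frac{\langle(-J)^ae_n(J,\lambda)\rangle}{a!}.
$$
It has a unique solution $w=\sum_{N\ge1}w_N(\lambda)x^N$, given by
\begin{equation}
\label{rec}
w_N=\sum_{a+2n\ge2}\ \sum_{i_1+\dots+i_a=N-n}\psi_{a,n}w_{i_1}\dotsm w_{i_a}.
\end{equation}
In this sum $a+n\le N$ and $1\le i_1,\dots,i_a<N$. We define $g_N=-w_N$. Since
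$\deg\psi_{a,n}\le n$, induction gives $\deg g_N\le N$.

The polynomial $\psi_{a,n}$ is the sum of the terms
\begin{equation}
\label{terms}
\frac{(-1)^{a+s}\lambda^s\langle J^{a+n+s}\rangle}{a!\,s!\,(n_1+1)\dotsm(n_s+1)}
\end{equation}
over all $s\ge0$ and all positive integers $n_1,\dots,n_s$ with sum~$n$. Let
$\ell\nmid t_0$ be prime. Among the terms with $a+n\le\ell-1$, the only one that
is not $\ell$-integral is $-\lambda\langle J^\ell\rangle/\ell$, which has $a=0$,
$n=\ell-1$ and $s=1$. Together with \eqref{mom} and \eqref{rec}, this proves~(c).

For an arbitrary prime $p$, let $\nu_p$ denote the least $p$-adic valuation of
the coefficients of a polynomial, and put $\theta_p=\nu_p(t_0)+1/(p-1)$. As
$\nu_p(i!)$ and $\nu_p(i+1)$ are both at most $i/(p-1)$, we see from
\eqref{terms} that
$$
\nu_p(\psi_{a,n})\ge-\theta_p(a+2n)\ge-2\theta_p(a+2n-1).
$$
Induction in \eqref{rec} now gives $\nu_p(w_N)\ge-2\theta_p(2N-1)$. By (c), the
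primes $p>T$ not dividing $t_0$ do not occur in the denominators of~$G_T$. We may
therefore take
$$
d_T=t_0^{8T}\prod_{p\le T}p^{\lfloor4T/(p-1)\rfloor},
$$
and $\log d_T=O(T\log T)$ by Mertens' estimate.

We turn to the analytic estimates. Put
$\Psi_T(w,x,\lambda)=\sum_{n<T}h_n(w,\lambda)x^n-t$. For fixed $\sigma>0$ and all
$n\ge1$ we have $\sum_jj^{2n}e^{-\sigma j}\le(C_\sigma n^2)^n$. Hence
Lemma~\ref{lem:E} gives $|h_n(w,\lambda)|\le(Cn^2)^n$ for $n\ge1$, $|w|\le c/2$ and
$|\lambda|\le c+1$. Let $r_0=\min(c/2,1/4)$. The only zero of $h_0(w)-t$ in the
disc $|w|\le r_0$ is the simple zero at the origin. Choose $\varepsilon>0$ with
$|h_0(w)-t|\ge3\varepsilon$ for $|w|=r_0$. Then choose $R=1/(CT^2)$ so that
$$
\sum_{1\le n<T}|h_n(w,\lambda)|R^n\le\varepsilon
\qquad\text{for $|w|\le r_0$ and $|\lambda|\le c+1$}.
$$
By Rouch\'e's theorem, for $|x|\le R$, $|\lambda|\le c+1$ and
$|\eta|\le\varepsilon$ the equation $\Psi_T(w,x,\lambda)=\eta$ has exactly one
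root $W(x,\lambda,\eta)$ in $|w|<r_0$. This root is simple, so $W$ is
holomorphic. The Taylor series of $W(x,\lambda,0)$ has no constant term and
solves the formal equation modulo~$x^T$. It is therefore congruent to
$\lambda-G_T(x,\lambda)$ modulo~$x^T$. By Cauchy's inequality the coefficients of
$g_n$ are at most $r_0R^{-n}$ in absolute value for $n<T$, and this completes the
proof of~(b).

Finally, let $(m,k)$ be a solution with $m\ge2t+2$, and put $x_0=1/m$,
$\lambda_0=k/m$. From $t=\sum_{j<m}(1-j/m)^k<1/(e^{\lambda_0}-1)$ and
$(t+1)m^k>\int_0^mu^k\,du$ we obtain
$$
\frac1{2t+2}<\lambda_0<c.
$$
Multiply the second inequality of Lemma~\ref{lem:E} by $e^{-\lambda_0j}$ and sum
over $j\ge1$. For $\eta=\Psi_T(\lambda_0-c,x_0,\lambda_0)$ the result is
\begin{equation}
\label{eta}
|\eta|\le3e^{c+1}\Bigl(\frac4m\Bigr)^T\sum_{j\ge1}j^{2T}e^{-j/(2t+2)}
\le\Bigl(\frac{CT^2}m\Bigr)^T.
\end{equation}
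The case $T=1$ shows that $\lambda_0=c+O(1/m)$, because $h_0'\le-t(t+1)$ on
$(-c,0]$. If $T\ge2$ and $m\ge T^C$, we thus have $|\lambda_0-c|<r_0$,
$|\eta|\le\varepsilon$ and $x_0\le R/2$. It follows that
$\lambda_0-c=W(x_0,\lambda_0,\eta)$. Schwarz's lemma in the variable $\eta$ and
Cauchy's inequality in the variable $x$ give
\begin{equation}
\label{remainder}
|c-G_T(x_0,\lambda_0)|\le2r_0\biggl(\frac{|\eta|}\varepsilon+\frac1{(Rm)^T}\biggr),
\end{equation}
which proves (a).
\end{proof}

We shall need the first two polynomials explicitly. With $\tau=t+\frac12$ we have
$\langle J^2\rangle=2\tau$, $\langle J^3\rangle=6\tau^2-\frac12$ and
$\langle J^4\rangle=24\tau^3-4\tau$. Formula \eqref{rec} gives
$w_1=-\frac12\lambda\langle J^2\rangle$ and
$w_2=-\frac13\lambda\langle J^3\rangle+\frac12\langle(w_1J+\frac12\lambda J^2)^2\rangle$.
Hence
\begin{equation}
\label{gamma}
g_1=\tau\lambda,\qquad g_2=\tau^2\lambda+\gamma(\lambda),\qquad
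\gamma(\lambda)=\bigl(\tau^2-\tfrac16\bigr)\lambda-\tau t(t+1)\lambda^2.
\end{equation}
For $T=3$, Theorem~\ref{th:As} therefore reduces to the relation
\begin{equation}
\label{second}
c(m-\tau)-k=\frac{\gamma(c)}m+O\Bigl(\frac1{m^2}\Bigr)
\end{equation}
of \cite[Section~5.2]{GMZ}. Note that $\gamma(c)\ne0$, as $c$ is transcendental.

\section{The proof of the main theorem}
\label{s3}

The \emph{length} of a polynomial is the sum of the absolute values of its
coefficients. For $\Delta\ge3$, we say that a polynomial with integer coefficients
has \emph{size at most}~$\Delta$ if its total degree is at most $\Delta$ and its
length is at most~$\Delta^\Delta$. Thus size $O(\Delta)$ means degree $O(\Delta)$
and length $(2\Delta)^{O(\Delta)}$. For example, $d_TG_T$ has size $O(T)$. All our
polynomials have a bounded number of variables. Sums and products of boundedly
many polynomials of size $O(\Delta)$ have size $O(\Delta)$. By Gelfond's
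inequality \cite[Section~1.6]{BG}, so has every factor of a non-zero polynomial
of size $O(\Delta)$.

Let $\Omega$ be an algebraic closure of $\Q(\lambda)$, and let $\cP$ be the
algebraically closed field of Puiseux series in $x$ over~$\Omega$. We write
$\ord$ for the order in~$x$. The \emph{leading coefficient} of a non-zero element
of $\cP$ is the coefficient of its term of lowest order.

We use the following transcendence measure, which goes back to
Cijsouw~\cite{Cijsouw}; see \cite[Theorem~6]{NW}. If $Q\in\Z[\lambda]$ is
non-zero, of degree at most $d\ge1$ and of length at most $H\ge3$, then
\begin{equation}
\label{measure}
|Q(c)|\ge\exp\biggl(-C\,\frac{d^2(\log H+d\log d)}{1+\log d}\biggr).
\end{equation}
It implies that the value of a small polynomial at a solution is governed by its
formal order.

\begin{Lem}
\label{lem:value}
There is a constant $C_1$ with the following property. If $P\in\Z[x,\lambda]$ is
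non-zero of size at most~$\Delta$, and $(m,k)$ is a solution of \eqref{EMEt} with
$\log m\ge C_1\Delta^3$, then
$$
e^{-C_1\Delta^3}\le m^{\ord P}\,|P(1/m,k/m)|\le e^{C_1\Delta^3}.
$$
\end{Lem}

\begin{proof}
Let $Q\in\Z[\lambda]$ be the leading coefficient of $P\in\cP$. Since
$k/m=c+O(1/m)$, the number $m^{\ord P}P(1/m,k/m)$ differs from $Q(c)$ by at most
$\Delta^{C\Delta}/m$. On the other hand,
$e^{-C\Delta^3}\le|Q(c)|\le\Delta^{C\Delta}$ by~\eqref{measure}.
\end{proof}

For each prime $\ell$, fix an extension to $\Omega$ of the Gauss valuation
$\nu_\ell$ of $\Q(\lambda)$, and let $\cO_\ell$ be its valuation ring. The residue
field of $\cO_\ell$ contains the rational function field
$\mathbb F_\ell(\lambda)$. The next lemma is a form of Eisenstein's theorem.
Results of this kind are well known (compare~\cite{DR}), and we include a proof of
the version we need.

\begin{Lem}
\label{lem:Eis}
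Let $A\in\Z[x,\lambda,Y]$ have size at most $\Delta$ and degree between $1$ and
$D$ in~$Y$. There is a positive integer $N_A$ with
$\log N_A=O_D(\Delta\log\Delta)$ such that, for every prime $\ell\nmid N_A$, all
roots $Y\in\cP$ of $A$ have their coefficients in~$\cO_\ell$.
\end{Lem}

\begin{proof}
Write $A=A_0\prod_{j=1}^d(Y-\alpha_j)$ with $A_0\in\Z[x,\lambda]$ and
$\alpha_j\in\cP$. The polynomial
$$
A^*(Z)=\Res_Y\bigl(A(Y),A(Y+Z)\bigr)=A_0^{2d}\prod_{i,j}(Z+\alpha_i-\alpha_j)
$$
has size $O_D(\Delta)$. Regard $A$ and $A^*$ as polynomials over $\Z[x,\lambda]$.
For each of their $O_D(1)$ non-zero coefficients $f$, select a non-zero integer
coefficient of the leading coefficient of $f\in\cP$. Let $N_A$ be the absolute
value of the product of these integers. If $\ell\nmid N_A$, then the leading
coefficient of every such $f$ is a unit of~$\cO_\ell$.

Let $\xi$ be the leading coefficient of a non-zero root of~$A^*$. Substituting the
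root into $A^*$ and taking the terms of lowest order, we obtain a vanishing sum of
distinct powers of $\xi$ with unit coefficients. Hence $\xi$ is a unit. In other
words, every non-zero difference $\alpha_i-\alpha_j$ has a unit as its leading
coefficient.

Now let $\alpha$ be a root of~$A$. Suppose inductively that the sum $\pi$ of its
terms of order less than $\sigma$ has coefficients in~$\cO_\ell$. Then the
coefficient of the lowest power of $x$ in
$$
A(x,\lambda,\pi+x^\sigma Z)=A_0\prod_j(\pi-\alpha_j+x^\sigma Z)
$$
belongs to $\cO_\ell[Z]$. The factor $A_0$ contributes a unit to this coefficient.
A factor with $\ord(\pi-\alpha_j)<\sigma$ contributes the leading coefficient of
$\alpha-\alpha_j$, again a unit. Every other factor contributes $Z-u_j$, where
$u_j$ is the coefficient of $x^\sigma$ in~$\alpha_j$. So the coefficient of
$x^\sigma$ in $\alpha$ is a root of a monic polynomial over $\cO_\ell$, and
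therefore lies in~$\cO_\ell$.
\end{proof}

By Lemma~\ref{lem:Eis} and Theorem~\ref{th:As}(c), the formal series
$G(x,\lambda)=\lambda+\sum_{n\ge1}g_n(\lambda)x^n$ is transcendental over
$\Q(x,\lambda)$. Since $G\equiv\lambda\pmod x$, there is a unique
$L\in\Q[X][[y]]$ with
$$
G(y,L(y,X))=X,\qquad L(y,G(y,\mu))=\mu.
$$
The bound $\deg g_n\le n$ says that $G=\lambda+\Gamma(x,\lambda x)$ for a power
series $\Gamma$ over $\Q$ without constant term. Iterating $L=X-\Gamma(y,Ly)$, we
see that the coefficient of $y^n$ in $L$ also has degree at most $n$ for $n\ge1$.

An algebraic relation between $X$, $y$ and $L(y,X)$ would give one between
$G(y,\mu)$, $y$ and~$\mu$. Hence $L$ is transcendental over $\Q(X,y)$. It follows
that for every $D$ there is a positive integer $\omega(D)$ such that
\begin{equation}
\label{omega}
\ord_yQ(y,L(y,X))\le\omega(D)
\quad\text{for all non-zero $Q\in\Q(X)[y,\mu]$ of degree at most $D$}.
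\end{equation}
Indeed, the conditions $\ord_yQ(y,L)\ge n$ define a decreasing sequence of
finite-dimensional vector spaces over $\Q(X)$ with zero intersection. This also
shows that $\omega(D)$ can be computed by linear algebra.

In the next two lemmas, $(m,k)$ and $(M,K)$ are solutions of \eqref{EMEt} with
$m<M$, and
$$
\rho=\frac{\log M}{\log m},\qquad
\bz=(x_0,\lambda_0,y_0,\mu_0)=\Bigl(\frac1m,\frac km,\frac1M,\frac KM\Bigr).
$$

\begin{Lem}
\label{lem:Runge}
There is a constant $C_2$ such that, if $\log m\ge C_2\rho^3$, then there are
polynomials $A\in\Z[x,\lambda,y]$ and $B\in\Z[x,\lambda,\mu]$ of size $O(\rho)$
which vanish at $\bz$ and whose degrees in $y$ and $\mu$, respectively, are
positive and $O(1)$.
\end{Lem}

\begin{proof}
For a non-zero $P\in\Z[x,\lambda,y,\mu]$ of total degree $e$ in $(x,\lambda)$ and
total degree $f$ in $(y,\mu)$, put $\deg_\rho P=e+\rho f$. Then
\begin{equation}
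\label{integer}
m^{\deg_\rho P}P(\bz)=m^eM^fP(\bz)\in\Z.
\end{equation}
Put also
$$
P^\sharp=P\bigl(x,\lambda,y,L(y,G(x,\lambda))\bigr)\in\Q[\lambda][[x,y]],
$$
and let $v(P)$ be the least value of $i+\rho j$ among the monomials $x^iy^j$
occurring in~$P^\sharp$. Both $\deg_\rho$ and $v$ are additive on products.
Setting $x=0$ in $P^\sharp$ and using \eqref{omega}, we obtain
\begin{equation}
\label{vbound}
v(P)\le\omega(f)\rho\qquad\text{if $x\nmid P$}.
\end{equation}

Fix an integer $\sigma\ge2$; until further notice constants may depend
on~$\sigma$. We claim that there is an irreducible $F\in\Z[x,\lambda,y,\mu]$ of
size $O(\rho)$, whose degree in $(y,\mu)$ is positive and $O(1)$, such that
\begin{equation}
\label{claim}
v(F)>\sigma\deg_\rho F\qquad\text{and}\qquad F(\bz)=0.
\end{equation}

Let $D=1536\sigma^3$, $r=4\sigma D$ and $T=\lceil r\rho\rceil$. We look for a
non-zero $P$, of degree less than $D\rho$ in each of $x,\lambda$ and less than $D$
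in each of $y,\mu$, with
$$
P^\sharp\equiv0\pmod{(x^T,y^r)}.
$$
There are at least $D^4\rho^2$ unknown coefficients. The coefficient of $y^j$ in
$L^s$ has degree at most $s+j$, and that of $x^i$ in $G^s$ has degree at most
$s+i$. So for $i<T$ and $j<r$, the coefficient of $x^iy^j$ in $P^\sharp$ has
degree less than $D\rho+D+r+T\le3T$ in~$\lambda$. The number of linear equations
is therefore at most
$$
3T^2r\le12r^3\rho^2=\tfrac12D^4\rho^2.
$$
In these equations we may replace $G$ by $G_T$, and $L$ by its truncation $L_r$
modulo $y^r$, which is a fixed polynomial. By Theorem~\ref{th:As}(b), after
clearing denominators their coefficients are integers of absolute value at most
$(2\rho)^{O(\rho)}$. Siegel's lemma \cite[Section~2.9]{BG} provides a solution $P$
of size $O(\rho)$.

We have $v(P)\ge r\rho=4\sigma D\rho>\sigma\deg_\rho P$. By additivity, some
non-constant irreducible factor $F$ of $P$ satisfies $v(F)>\sigma\deg_\rho F$.
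Clearly $F\ne\pm x$, and every other irreducible element of $\Z[x,\lambda]$ has
$v=0$. Hence $F$ involves $y$ or $\mu$, and $\deg_\rho F\ge\rho$.

It remains to see that $F(\bz)=0$. The polynomial $L_r(y,G_r(y,\mu))-\mu$ is
divisible by~$y^r$. Theorem~\ref{th:As}(a) for $(M,K)$ thus gives
$\mu_0=L_r(y_0,c)+O(M^{-r})$. Applying it to $(m,k)$ as well, we find
\begin{equation}
\label{mu0}
\bigl|\mu_0-L_r(y_0,G_T(x_0,\lambda_0))\bigr|\le(2\rho)^{C\rho}m^{-r\rho}\le1.
\end{equation}
The polynomial $F(x,\lambda,y,L_r(y,G_T(x,\lambda)))$ has degree $O(\rho)$ and
length at most $(2\rho)^{O(\rho)}$. It is congruent to $F^\sharp$ modulo
$(x^T,y^r)$, so its monomials $x^iy^j$ satisfy
$$
i+\rho j\ge\min(v(F),r\rho)\ge2\deg_\rho F.
$$
Since $x_0^iy_0^j=m^{-i-\rho j}$, this and \eqref{mu0} show that
$|F(\bz)|\le(2\rho)^{C\rho}m^{-2\deg_\rho F}$. The integer
$m^{\deg_\rho F}F(\bz)$ of \eqref{integer} is therefore at most
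$((2\rho)^C/m)^\rho<1$ in absolute value. This proves the claim.

We use the claim twice. Let $F_1$ be given by $\sigma=2$. By \eqref{vbound} there
is an integer $\sigma_2\ge2$, depending only on $t$, with
$v(F_1)\le\sigma_2\rho\le\sigma_2\deg_\rho F_1$. Let $F_2$ be given by
$\sigma=\sigma_2$. In view of \eqref{claim}, the irreducible polynomials $F_1$ and
$F_2$ are not proportional. If one of them does not involve $\mu$, we call it~$A$.
Otherwise we put $A=\Res_\mu(F_1,F_2)$. In both cases $A\in\Z[x,\lambda,y]$ is
non-zero, has size $O(\rho)$ and bounded degree in~$y$, and vanishes at~$\bz$. By
Lemma~\ref{lem:value} it must involve~$y$. Eliminating $y$ instead of $\mu$
gives~$B$.
\end{proof}

Our last lemma passes from the numerical point $\bz$ to a formal one.

\begin{Lem}
\label{lem:transfer}
For every $D$ there is a constant $C_3=C_3(D)$ with the following property. Let
$r\ge1$ be an integer and $\Delta\ge3r$. Let $A\in\Z[x,\lambda,y]$ and
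$B\in\Z[x,\lambda,\mu]$ vanish at $\bz$, have size at most $\Delta/r$, and have
degrees between $1$ and $D$ in $y$ and $\mu$, respectively. For $i=1,2,3$, let
$\Phi_i\in\Z[x,\lambda,y,\mu]$ have size at most $\Delta$ and degree at most $r$
in each of $y,\mu$, and let $n_i$ be an integer with $0\le n_i\le\Delta$. Suppose
that
$$
\log m\ge C_3\Delta^3\qquad\text{and}\qquad
m^{n_i}|\Phi_i(\bz)|\le e^{-C_3\Delta^3}\quad(i=1,2,3).
$$
Then there are roots $\alpha\in\cP$ of $A$ and $\beta\in\cP$ of $B$ such that
$$
\ord\Phi_i(x,\lambda,\alpha,\beta)>n_i\qquad(i=1,2,3).
$$
\end{Lem}

\begin{proof}
Let $A_0y^a$ and $B_0\mu^b$ be the terms of highest degree of $A$ and $B$, with
$A_0,B_0\in\Z[x,\lambda]$. Put $n=\max n_i$ and $\varphi_i=x^{-n_i}\Phi_i$. With
new variables $W_0,\dots,W_3$, consider
$$
\cN=x^{abn}A_0^{rb}B_0^{ra}\prod_{\alpha,\beta}
\biggl(W_0+\sum_{i=1}^3W_i\,\varphi_i(x,\lambda,\alpha,\beta)\biggr),
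$$
where $\alpha$ and $\beta$ run through the roots of $A$ and $B$ in $\cP$, with
multiplicity. This is the iterated resultant
$\Res_y(A,\Res_\mu(B,x^n(W_0+\sum W_i\varphi_i)))$, the second arguments being
given the formal degrees $r$ in $\mu$ and $rb$ in~$y$. The length of a Sylvester
determinant is at most the product of the lengths of the polynomials forming its
rows. Hence $\cN$ has integer coefficients and size $O_D(\Delta)$. We regard it as
a form of degree $ab$ in the $W_i$ over $\Z[x,\lambda]$, and write $\cN'$ for its
restriction to $W_0=0$.

Let $H$ and $H'$ be the largest absolute values at $(x_0,\lambda_0)$ of the
coefficients of $\cN$ and $\cN'$, respectively. By Lemma~\ref{lem:value}, $A_0$
and $B_0$ do not vanish at $(x_0,\lambda_0)$. So $H>0$, and the specialization of
$\cN$ is given by the same product, now over complex roots. One pair of these
roots is $(y_0,\mu_0)$. By Gelfond's inequality, the largest coefficient of a
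product of $ab$ linear forms is the product of their largest coefficients, up to
factors bounded in terms of~$D$. Therefore
\begin{equation}
\label{HH}
H'/H\ll_D\max_i|\varphi_i(\bz)|\le e^{-C_3\Delta^3}.
\end{equation}

Suppose that the conclusion fails, so that each pair $(\alpha,\beta)$ has
$\ord\varphi_i\le0$ for some~$i$. Then setting $W_0=0$ does not change the least
order of the coefficients of any of the linear factors. By Gauss's lemma, the
least order of a coefficient is the same for $\cN'$ as for~$\cN$.
Lemma~\ref{lem:value} now gives $H'/H\ge\exp(-O_D(\Delta^3))$. This contradicts
\eqref{HH} if $C_3$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We show that, for a sufficiently large constant $C_4$, the inequality
\begin{equation}
\label{hyp}
\log m\ge C_4(\rho\log2\rho)^3
\end{equation}
is impossible. This suffices. Indeed, for bounded $m$ the theorem is trivial. For
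large $m$, either $\rho\ge(\log m)^{1/3}$, or $\log2\rho\le\log\log m$ and the
failure of \eqref{hyp} gives $\rho\gg(\log m)^{1/3}/\log\log m$.

Assume \eqref{hyp}. Take $A$ and $B$ from Lemma~\ref{lem:Runge}, and $N_A$ and
$N_B$ from Lemma~\ref{lem:Eis}. By Chebyshev's estimate there is a prime
$$
\ell\nmid6t_0N_AN_B,\qquad\ell=O(\rho\log2\rho).
$$
Put $r=\lceil\ell/\rho\rceil+1=O(\log2\rho)$, so that $M^{-r}\le m^{-\ell}$, and
\begin{alignat*}2
\Phi_1&=d_\ell d_r\bigl(G_\ell(x,\lambda)-G_r(y,\mu)\bigr),&\qquad n_1&=\ell-1,\\
\Phi_2&=\mu-\lambda,&n_2&=0.
\end{alignat*}
The conditions on sizes and degrees in Lemma~\ref{lem:transfer} hold with some
$\Delta=O(\rho\log2\rho)$. Theorem~\ref{th:As}, applied to both solutions, gives
$m^{n_i}|\Phi_i(\bz)|\le\Delta^{C\Delta}/m$ for $i=1,2$. By \eqref{hyp} this is
less than $e^{-C_3\Delta^3}$.

Before choosing $\Phi_3$, let us see what $\Phi_1$ and $\Phi_2$ imply. Suppose
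that $\alpha$ and $\beta$ are roots of $A$ and $B$ at which $\ord\Phi_1>\ell-1$
and $\ord\Phi_2>0$, and that $\ord\alpha\ge1$. The series $\alpha$ and $\beta$
have coefficients in $\cO_\ell$, and $\beta$ begins with the constant
term~$\lambda$. The coefficient of $x^{\ell-1}$ in
$$
G_r(\alpha,\beta)=\beta+\sum_{1\le n<r}g_n(\beta)\alpha^n
$$
equals $g_{\ell-1}(\lambda)$, which lies in $\lambda/\ell+\cO_\ell$ and hence not
in~$\cO_\ell$. By Theorem~\ref{th:As}(c), the contributions of $\beta$ and of the
terms with $n\le\ell-2$ to this coefficient lie in $\cO_\ell$. The terms with
$n\ge\ell$ contribute nothing. So the term with $n=\ell-1$ must be present and
must contribute, which forces $\ord\alpha=1$. If $\xi$ is the leading coefficient
of $\alpha$, the contribution is $\xi^{\ell-1}g_{\ell-1}(\lambda)$, whence
$(1-\xi^{\ell-1})\lambda/\ell\in\cO_\ell$. The residue class $\bar\xi$ of $\xi$
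thus satisfies $\bar\xi^{\,\ell-1}=1$. We have shown that
\begin{equation}
\label{polar}
\ord\alpha=1\qquad\text{and}\qquad\bar\xi\in\mathbb F_\ell^\times.
\end{equation}

First take $\Phi_3=y$ and $n_3=1$, so that $m^{n_3}\Phi_3(\bz)=m/M$. If we had
$m/M\le e^{-C_3\Delta^3}$, Lemma~\ref{lem:transfer} would provide roots as above
with $\ord\alpha>1$, contrary to~\eqref{polar}. Hence $M/m<e^{C_3\Delta^3}$. By
\eqref{hyp} this implies $\rho<2$. Then $\Delta=O(1)$, and we conclude that
$M/m=O(1)$, with an implied constant independent of~$C_4$.

To exclude this remaining possibility, consider
$$
\chi=K(m-\tau)-k(M-\tau)\in\frac1{2t_0}\Z.
$$
By \eqref{second},
\begin{equation}
\label{chi}
\chi=\gamma(c)\Bigl(\frac Mm-\frac mM\Bigr)+O\Bigl(\frac1m\Bigr).
\end{equation}
In particular $\chi=O(1)$. If $\chi=0$, then \eqref{chi} gives $M-m=O(1)$, while
\eqref{second} shows that $c(M-m)$ is within $O(1/m)$ of the integer $K-k$. Since
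$c$ is irrational, this is impossible for large~$m$. So $\chi\ne0$.

We now choose the prime $\ell=O(1)$ again, requiring in addition that it divide
neither the numerator of $\chi$ nor that of $\tau t(t+1)$. We redefine $r$,
$\Phi_1$ and $n_1$ accordingly, and take
$$
\Phi_3=12t_0^3\bigl(\gamma(\lambda)(x^2-y^2)-\chi xy\bigr),\qquad n_3=2.
$$
This polynomial has integer coefficients, and $m^2\Phi_3(\bz)=O(1/m)$
by~\eqref{chi}. For large $C_4$, Lemma~\ref{lem:transfer} applies with a new
$\Delta=O(1)$ and provides roots $\alpha$ and~$\beta$. The inequality
$\ord\Phi_3>2$ forces $\ord\alpha=1$ and
$$
\gamma(\lambda)(1-\xi^2)=\chi\xi.
$$
By \eqref{polar}, the reduction of this equation is an identity in
$\mathbb F_\ell[\lambda]$. Its right-hand side is a non-zero constant, whereas by
\eqref{gamma} its left-hand side is zero or has degree~$2$. This contradiction
completes the proof.
\end{proof}

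\begin{proof}[Proof of Corollary~{\rm\ref{cor:1}}]
Fix $\theta$ with $e^{2/7}=1.3307\ldots<\theta<4/3$. By Theorem~\ref{main}, two
solutions $m<M$ satisfy $\log\log M>\theta\log\log m$ once $m$ exceeds an
effectively computable bound. Hence the $n$-th solution $m$ of \eqref{EMEt} has
$\log\log m\ge\theta^{n-C}>e^{2n/7}$ for all large~$n$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:2}}]
Let $p_j/q_j$ be the convergents of $(\log2)/(2N)$. If $p_j/q_j=k/(N(2m-3))$, then
\eqref{second} gives
$$
\frac1{2q_{j+1}^2}\le\biggl|\frac{\log2}{2N}-\frac{p_j}{q_j}\biggr|\ll\frac1{m^2},
$$
so $m=O(q_{j+1})$. From \eqref{measure} with $d=1$ we get
$q_{j+1}\le(3Nq_j)^C$ for all~$j$, and therefore $\log\log(3q_{J+1})=O_N(J)$. Now
apply Corollary~\ref{cor:1} with $X=Cq_{J+1}$.
\end{proof}

\section{Computation of an explicit lower bound}
\label{s4}

In this section $t=1$, $c=\log2$ and $k\ge2$, so $m>10^{10^9}$
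by~\eqref{GMZbound}. Very crude constants will therefore do. For $d=1,\dots,6$ the
numbers $\langle J^d\rangle$ are $1,3,13,75,541,4683$, and \eqref{rec} gives
$$
G_4=\lambda+\tfrac32\lambda x+\bigl(\tfrac{13}3\lambda-3\lambda^2\bigr)x^2
+\bigl(\tfrac{75}4\lambda-44\lambda^2+25\lambda^3\bigr)x^3.
$$
We have $\gamma(\lambda)=\frac{25}{12}\lambda-3\lambda^2$, and we put
$\delta(\lambda)=-6\lambda+26\lambda^2-25\lambda^3$. Their values at $c$ are
$$
\gamma_0=0.002697\ldots,\qquad\delta_0=0.007278\ldots.
$$
The next lemma makes explicit one more term of the expansion in
\cite[Section~2]{GMZ}.

\begin{Lem}
\label{lem:third}
If $(m,k)$ is a solution of \eqref{EME} with $k\ge2$, and $u=m-\frac32$, then
$$
\biggl|c-\frac ku-\frac{\gamma_0}{u^2}+\frac{\delta_0}{u^3}\biggr|<\frac{10^{57}}{u^4}.
$$
\end{Lem}

\begin{proof}
We follow the proof of Theorem~\ref{th:As}(a) with $T=4$ and $r_0=1/4$. On the
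circle $|w|=1/4$ we have $0.215<|e^w-1|<0.285$, hence
$$
|h_0(w)-1|=\frac{2|e^w-1|}{|2e^w-1|}>0.27.
$$
So we may take $\varepsilon=0.09$. Since $\sum_jj^8e^{-j/4}<2\cdot10^{10}$,
Lemma~\ref{lem:E} gives $|h_n|<10^{12}$ for $n=1,2,3$, $|w|\le1/4$ and
$|\lambda|\le c+1$. So we may take $R=10^{-14}$. By \eqref{eta} we have
$|\eta|<10^{14}m^{-4}$. Finally, $k+2<m<2k$ (see \cite[Section~1]{GMZ}) and
$k/m<c$, so that $|k/m-c|<r_0$. Now \eqref{remainder} yields
$$
|c-G_4(1/m,k/m)|<10^{56}m^{-4}.
$$

Substitute $x=s/(1+\frac32s)$ and $\lambda=\theta/(1+\frac32s)$, so that the point
$(1/m,k/m)$ corresponds to $s=1/u$ and $\theta=k/u\in(0,1)$. Then
$$
G_4=\theta+\gamma(\theta)s^2-\delta(\theta)s^3+\dotsb.
$$
For complex $|s|\le1/3$ we have $|G_4|<200$, so at $s=1/u$ the omitted terms
contribute less than $10^5u^{-4}$. In particular $|c-\theta|<6u^{-2}$. Replacing
$\theta$ by $c$ in $\gamma$ and $\delta$ therefore costs less than $100u^{-4}$,
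and the lemma follows.
\end{proof}

The argument that remains is a determinant argument of the kind used by Bombieri
and Pila~\cite{BP} and in the gap principle for the Subspace
Theorem~\cite{Schmidt}.

\begin{proof}[Proof of Theorem~{\rm\ref{explicit}}]
Consider four consecutive solutions. Denote their values of $m-\frac32$ by
$u_1<u_2<u_3<u_4$ and their exponents by $k_1,\dots,k_4$. Between $u_i$ and
$u_{i+1}\ge u_i+1$ the function $\gamma_0u^{-2}-\delta_0u^{-3}$ decreases by more
than $\gamma_0u_i^{-3}$, which exceeds $2\cdot10^{57}u_i^{-4}$. By
Lemma~\ref{lem:third}, therefore, $k_i/u_i<k_{i+1}/u_{i+1}<c$. Consequently
$$
\frac12\le k_{i+1}u_i-k_iu_{i+1}<u_iu_{i+1}\Bigl(c-\frac{k_i}{u_i}\Bigr)
<\gamma_0\frac{u_{i+1}}{u_i},
$$
and so $u_{i+1}>100u_i$.

Let $\mathcal D$ be the determinant with rows $(k_i^2,\,k_iu_i,\,1,\,u_i^2)$,
$i=1,\dots,4$. Then $8\mathcal D\in\Z$. By column operations, $\pm\mathcal D$ is
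also the determinant with rows
$$
\bigl((cu_i-k_i)^2,\ u_i(cu_i-k_i)-\gamma_0,\ 1,\ u_i^2\bigr).
$$
By Lemma~\ref{lem:third}, these entries are
$$
\gamma_0^2u_i^{-2},\qquad-\delta_0u_i^{-1},\qquad1,\qquad u_i^2,
$$
up to factors between $0.999$ and $1.001$. The exponents $-2,-1,0,2$ increase, and
$u_{i+1}>100u_i$. Hence each of the $23$ non-diagonal terms in the expansion of
the determinant is less than $1/90$ of the diagonal term in absolute value. It
follows that $\mathcal D\ne0$ and
$$
\frac18\le|\mathcal D|<2\gamma_0^2\delta_0\,\frac{u_4^2}{u_1^2u_2}.
$$
As $16\gamma_0^2\delta_0<10^{-6}$, we get $u_4>1000u_1\sqrt{u_2}$. This proves
that $m_{n+3}>m_n\sqrt{m_{n+1}}$.

We have $1.165^3<1.582$. So for $n\le3$ the inequality
$\log_{10}m_n>1.165^n\cdot10^9$ is contained in~\eqref{GMZbound}. For larger $n$
it follows by induction, because $1+1.165/2>1.582$.
\end{proof}

\section{Miscellaneous}
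\label{s5}

\subsection{{\tt The exponent 4/3}}

The exponent in Theorem~\ref{main} is $1+\frac13$ because \eqref{measure} gives
$|Q(c)|\ge\exp(-C\Delta^3)$ for non-zero polynomials of size at most~$\Delta$. By
the box principle, $\Delta^3$ cannot be replaced by anything smaller than
$\Delta^2$ here. A sharper transcendence measure, inserted in our proof, would
therefore lower the constant $\frac72$ in Corollary~\ref{cor:1} but would not
remove the triple logarithm.

\subsection{{\tt The question of finiteness}}

Let $t=1$ and keep the notation of Section~\ref{s4}. For a solution put $p=2k$ and
$q=2m-3$. By \eqref{second}, the product of the four independent linear forms
$$
X_1,\qquad cX_1-X_2-4\gamma_0X_4,\qquad c^2X_1-2cX_2+X_3,\qquad X_4
$$
at the integer point $(q^2,pq,p^2,1)$ is $O(1/q)$. If $c$ were algebraic,
Schmidt's Subspace Theorem would confine these points to finitely many rational
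hyperplanes, in the manner of Corvaja and Zannier~\cite{CZ}. By
Lemma~\ref{lem:value}, each such hyperplane contains only finitely many of them.
So \eqref{EME} has finitely many solutions provided that the conclusion of the
Subspace Theorem holds for this one system with $c=\log2$. We have not been able
to prove that it does. The recent theorem that $\log2$ has irrationality
exponent~$2$ \cite{LJZ} (see also~\cite{Chud}) deals with forms that are linear in
$\log2$, whereas the system above also involves its square.

\end{document}
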